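\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cC}{\mathcal{C}}
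\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Formality and finiteness properties of link groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the links with formal complement. For a link in a rational homology
$3$-sphere, we prove that the complement is formal if and only if the link group has
the Malcev Lie algebra of a graph link in $S^3$. These conditions already follow if the
group is filtered-formal, or merely has a finite-dimensional $1$-model. Consequently,
formality passes to sublinks, and the complements of the Borromean rings and of the
Whitehead link have no finite-dimensional model. The main tool is a new finiteness
obstruction, valid for all finitely presented groups: in the presence of a finite model,
the variety of twisted cup products stays constant along a one-parameter group of
characters.
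\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This paper determines which link complements are formal in the sense of rational
homotopy theory, and shows that, for link groups, two much weaker properties already
force formality.

\subsection{Formality and finite models}

Let $G$ be a finitely presented group, with Malcev Lie algebra $\fm(G;\kk)$ over a
field $\kk$ of characteristic $0$. The group is \emph{$1$-formal} if $\fm(G;\kk)$ is the
completion of a quadratic Lie algebra, and \emph{filtered-formal} if $\fm(G;\kk)$ is the
completion of its associated graded Lie algebra. Suciu and Wang \cite{SW} studied these
properties systematically, and showed that neither depends on $\kk$.

We say that $G$ \emph{has a finite model} over $\kk$ if $\fm(G;\kk)$ is the lower central
series completion of a finitely presented Lie algebra. By a theorem of Papadima and
Suciu \cite{PS-fin}, this happens precisely when $G$ has a $1$-model which is a
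connected, finite-dimensional, commutative differential graded algebra. We have
\[
\text{$1$-formal}\ \Longrightarrow\ \text{filtered-formal}\ \Longrightarrow\
\text{finite model},
\]
and nilpotent groups show that neither implication can be reversed.

\subsection{The formality problem for links}

Links are the classical testing ground for these notions, beginning with Massey's
triple product for the Borromean rings \cite{Massey} and Hain's computations
\cite{Hain}. Durfee and Hain \cite{DH} proved that the complement of an algebraic link
is formal. When the linking graph is connected, the associated graded Lie algebra is
quadratic \cite{BP}, yet formality can still fail. This has been detected by means of
the algebraic monodromy \cite{PS-mono}, and by the Tangent Cone theorem of Dimca,
Papadima, and Suciu \cite{DPS}. The work closest to ours is that of Suciu \cite{Su}, who
studied formality for two-component links, and used cohomology jump loci to find links
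without a finite model.

Our main result treats all links. Recall that a \emph{graph link} is a split union of
links in $S^3$ whose exteriors are glued from Seifert fibered pieces along tori. Such
links were classified by Eisenbud and Neumann \cite{EN}.

\begin{theorem}
\label{thm:main}
Let $X$ be the exterior of a link in a rational homology $3$-sphere, and let
$G=\pi_1(X)$. The following conditions are equivalent.
\begin{enumerate}
\item \label{m1} $G$ has a finite model over some field of characteristic $0$.
\item \label{m2} $G$ is filtered-formal.
\item \label{m3} $X$ is formal.
\item \label{m4} $\fm(G;\Q)$ is isomorphic to the Malcev Lie algebra of a graph link in $S^3$.
\end{enumerate}
When they hold, the graph link and the isomorphism in \eqref{m4} can be chosen so that
the peripheral subalgebras correspond, up to conjugation.
\end{theorem}

Conditions \eqref{m1}--\eqref{m3} make no reference to the peripheral structure, and
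nothing is assumed about the linking numbers.

\subsection{Twisted cup products}

The standard obstruction to a finite model for a finitely presented group is due to
Dimca--Papadima \cite{DP} and Budur--Wang \cite{BW}: the components through the origin of
the characteristic varieties must be subtori. This test sees only the metabelian
quotient $G/G''$. It rests on a comparison of two algebraic structures, one rational in
$s$ and the other rational in $e^s$. We apply the same comparison to products, rather
than to the dimensions of cohomology groups.

Given $\pi\colon G\to\Z$ and a representation $V$ of $G$, let $V(z^{\pm1})$ denote
$V\otimes\kk(z)$, with the action of $g$ multiplied by $z^{\pm\pi(g)}$.

\begin{theorem}
\label{thm:cup}
Let $G$ be a finitely presented group with a finite model over $\kk$, and let $V,V'$ be
finite-dimensional unipotent representations of $G$. For every $\pi\colon G\to\Z$, the
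Zariski closure of the set of values of the cup product
\[
H^1(G;V(z))\times H^1(G;V'(z^{-1}))\longrightarrow H^2(G;V\otimes V')\otimes\kk(z)
\]
is defined over $\kk$.
\end{theorem}

\subsection{Applications}

\begin{corollary}
\label{cor:split}
Suppose all linking numbers of a link in $S^3$ are zero. Then its group has a finite
model if and only if all its Milnor invariants vanish. In particular, the complements of
the Borromean rings and of the Whitehead link have no finite-dimensional model, and
their groups are not filtered-formal.
\end{corollary}

For both of these links, the first characteristic variety is a union of subtori. The
introduction of \cite{SW} lists their groups among those which are filtered-formal but
not graded-formal. The example quoted there establishes only the failure of
graded-formality; by Theorem \ref{thm:main}, no link group is of this kind. An
independent check for the Whitehead link is given in Example \ref{ex:wh}.

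\begin{corollary}
\label{cor:sub}
If a link in $S^3$ has formal complement, then so does each of its sublinks. Moreover,
its linking graph is distance-hereditary; in particular, this graph has no induced cycle
of length at least $5$.
\end{corollary}

The second assertion has a combinatorial counterpart: Cherkashin, Petrov, and Prozorov
\cite{CPP} showed that the distance-hereditary graphs are those whose spanning tree
degree enumerator is a product of linear forms.

\subsection{Organization}

Theorem \ref{thm:cup} is proved in \S\ref{sect:cup}. In \S\ref{sect:links} we encode the
Malcev Lie algebra of a link by a series of cyclic words. In \S\ref{sect:shift} we
restrict twisted cup products to the boundary, and find a cohomology class supported on
at most two boundary tori. In \S\ref{sect:remove} we show that such a class singles out
a component which, to all orders, is either split off from the rest or a cable of
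another component. The main theorem follows by induction in \S\ref{sect:proofs}.

\section{Complete Lie algebras and twisted cup products}
\label{sect:cup}

In this section we prove Theorem \ref{thm:cup} and put it in infinitesimal form.

\subsection{Modules and cohomology}
\label{subsec:mod}

Let $\fm$ be a finitely generated pronilpotent Lie algebra over $\kk$, with lower
central series $\Gamma_j\fm$. By a \emph{module} we mean the inverse limit of a sequence
of finite-dimensional nilpotent $\fm$-modules. All maps and cochains are continuous,
and all spans, ideals, tensor products, and enveloping algebras are completed. We write
$V_{\fm}$ for the coinvariants of $V$. A $1$-cocycle $\fm\to V$ is the same as a module
map from the augmentation ideal of $U(\fm)$ to $V$.

Suppose $\fm=\fm(G;\kk)$. The finite-dimensional $\fm$-modules are the unipotent
representations of $G$. These form a full tensor subcategory of all representations,
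closed under subquotients and extensions. Hence the natural maps
\begin{equation}
\label{eq:compare}
H^i(\fm;V)\longrightarrow H^i(G;V)
\end{equation}
respect cup products, are bijective for $i\le 1$, and are injective for $i=2$. The same
holds with $G$ replaced by a Lie algebra $\fl$ whose completion is $\fm$.

\subsection{Constant products}

Put $\K=\kk((s))$. Given $\pi\in H^1(\fm;\kk)$ and a module $V$, let $V_{\pm s}$ be
$V[[s]]$, with $a\in\fm$ acting as $a\pm s\pi(a)$. For $V$ finite-dimensional, set
$H^1(V_{\pm s})_\K=H^1(\fm;V_{\pm s})\otimes_{\kk[[s]]}\K$. There is a cup product
\begin{equation}
\label{eq:mu}
\mu\colon H^1(V_s)_\K\times H^1(V'_{-s})_\K\longrightarrow H^2(\fm;V\otimes V')\otimes\K .
\end{equation}
Here $\fm$ is assumed to be finitely presented, so that $H^2(\fm;V\otimes V')$ is
finite-dimensional. The derivation $d/ds$ acts on the target.

\begin{proof}[Proof of Theorem \ref{thm:cup}]
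Let $\fm=\fm(G;\kk)$ be the completion of the finitely presented Lie algebra $\fl$, and
let $Y$ be the Zariski closure of the image of $\mu$.

Apply \eqref{eq:compare} to the modules $V[s]/(s^m)$ and $V'[s]/(s^m)$, and pass to the
limit. An element $g\in G$ acts on $V_s$ as $e^{s\pi(g)}g$. By flat base change, the
composite of $\mu$ with the inclusion into $H^2(G;V\otimes V')\otimes\K$ is obtained from
the map in the statement by the field extension $\kk(z)\to\K$, $z\mapsto e^s$. So $Y$ is
defined over $\kk(e^s)$.

On the other hand, $\fl$ acts on $V[s]$ and $V'[s]$. The same argument with $\fl$ in
place of $G$ shows that $Y$ is defined over $\kk(s)$.

In each bounded degree, the reduced echelon basis of the ideal of $Y$ therefore has
coefficients in $\kk(s)\cap\kk(e^s)=\kk$.
\end{proof}

\begin{definition}
\label{def:const}
We say that $\fm$ has \emph{constant products along $\pi$} if, for all
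finite-dimensional modules $V,V'$ and all $c\in H^1(V_s)_\K$, $c'\in H^1(V'_{-s})_\K$,
there are $\theta\in H^1(V_s)_\K$ and $\theta'\in H^1(V'_{-s})_\K$ such that
\begin{equation}
\label{eq:const}
\tfrac{d}{ds}(c\cup c')=\theta\cup c'+c\cup\theta' .
\end{equation}
A Malcev Lie algebra $\fm(G;\kk)$ has \emph{constant products} if this holds for every
$\pi\in H^1(G;\Q)$.
\end{definition}

\begin{prop}
\label{prop:const}
If $G$ is finitely presented and has a finite model over $\kk$, then $\fm(G;\kk)$ has
constant products.
\end{prop}

\begin{proof}
After rescaling $s$, we may assume $\pi$ is integral. Extend $c$ to an $r$-tuple
spanning $H^1(V_s)_\K$, and $c'$ to an $r'$-tuple spanning $H^1(V'_{-s})_\K$. Together
they define a point $u$ in the source of the map $\mu$ for the modules $V^r$ and
$V'^{\,r'}$. The closure $Y$ of the image is defined over $\kk$. Differentiating its
equations shows that $\frac{d}{ds}\mu(u)$ lies in the Zariski tangent space of $Y$ at
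$\mu(u)$.

By generic smoothness, the differential of $\mu$ maps onto the tangent space of $Y$ at
all points of a dense open set. The map $\mu$ is
$\GL_r(\K)\times\GL_{r'}(\K)$-equivariant, and the orbit of $u$ is dense. So the
differential is onto at $u$. Taking first components gives \eqref{eq:const}.
\end{proof}

\begin{lemma}
\label{lem:retract}
Let $q\colon\fm\to\fm'$ be a split epimorphism. If $\fm$ has constant products along
$\pi\circ q$, then $\fm'$ has constant products along $\pi$.
\end{lemma}

\begin{proof}
Pull back modules and classes by $q$, and restrict \eqref{eq:const} along the splitting.
\end{proof}

\section{Malcev Lie algebras of links}
\label{sect:links}

From now on, $X$ is the exterior of an $n$-component link in an oriented rational
homology sphere, with boundary tori $T_1,\dots,T_n$, and $\fm=\fm(\pi_1(X);\kk)$.

\subsection{Peripheral subalgebras}
\label{subsec:periph}

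The abelian Lie algebra $\fa_i=H_1(T_i;\kk)$ maps to $\fm$. This map is well defined up
to conjugation by $\exp(\fm)$, and need not be injective. We use the same letter for an
element of $\fa_i$ and for its image. All bases $(x_i,l_i)$ of $\fa_i$ carrying these
names are rational, with intersection number $1$. For cocycles $c,c'$ of $\fa_i$ with
values in $V,V'$, put
\[
\int_i c\cup c'=c(x_i)\otimes c'(l_i)-c(l_i)\otimes c'(x_i)\ \in\
(V\otimes V')_{\fa_i}=H^2(\fa_i;V\otimes V').
\]
For trivial coefficients we write $\det_i(c,c')$ instead. The fundamental classes of the
tori add up to zero in $H_2(X)$, so
\begin{equation}
\label{eq:stokes}
\sum\nolimits_i\beta(x_i,l_i)=0
\end{equation}
for every $2$-cocycle $\beta$ of $\fm$ with values in a trivial module.

By Poincar\'e--Lefschetz duality, for a finite-dimensional local system $M$ over a
field, the images of $H^1(X;M)$ and $H^1(X;M^*)$ in the cohomology of $\partial X$ are
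each other's annihilators. In particular, $H^1(X;\kk)$ embeds in $\bigoplus_i\fa_i^*$ as
a subspace $\cC$ which is Lagrangian for the form $\sum_i\det_i$. The \emph{support} of
a class in $\cC$ is the set of indices $i$ for which it is non-zero on $\fa_i$.

\subsection{Potentials}

Let $\bL$ be the completed free Lie algebra on $x_1,\dots,x_n$. Write $|a|$ for the
cyclic word of $a\in U(\bL)$, that is, its class modulo commutators. The cyclic
derivatives of a series $W$ of cyclic words are defined by
$\delta W=\sum_i|\delta(x_i)\,\partial_iW|$ for all derivations $\delta$ of $U(\bL)$.
Taking $\delta$ inner gives $\sum_i[x_i,\partial_iW]=0$.

A \emph{potential} is an element $W$ of the span of the $|ab|$ with $a,b\in\bL$. Its
cyclic derivatives lie in $\bL$. We set
\[
\fm_W=\bL/(r_1,\dots,r_n),\qquad r_i=[x_i,\partial_iW].
\]
An automorphism of $\bL$ is \emph{tangential} if it conjugates each $x_i$ by an element
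of $\exp(\bL)$. Two potentials are \emph{equivalent} if they differ by such an
automorphism. This formalism is familiar from the tree-level Kontsevich integral
\cite{HM} and from the Kashiwara--Vergne problem \cite{AT}. We include proofs of what we
need.

\begin{lemma}
\label{lem:potential}
Choose the bases $(x_i,l_i)$ so that $x_1,\dots,x_n$ form a basis of $H_1(X;\Q)$. There
is a potential $W$ and an isomorphism $\fm\cong\fm_W$ with $x_i\mapsto x_i$ and
$l_i\mapsto\partial_iW$.
\end{lemma}

\begin{proof}
Write $\fm=\bL/\fr$ and lift each $l_i$ to $\bL$. The space
$\fr/[\bL,\fr]=H_2(\fm)$ is a quotient of $H_2(X;\kk)$, which is spanned by the boundary
tori. So the elements $[x_i,l_i]$ generate $\fr$, whatever the lifts. Their sum lies in
$[\bL,\fr]=\sum_i[x_i,\fr]$. After changing the lifts, we may assume that
$\sum_i[x_i,l_i]=0$ in $\bL$.

This says that the degree $d$ part $u_d$ of $\sum_ix_il_i$ is invariant under cyclic
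rotation. Then $W=\sum_d|u_d|/d$ has $\partial_iW=l_i$.
\end{proof}

The hypothesis of the lemma holds for the meridians, and hence for a generic choice of
the $x_i$.

\begin{lemma}
\label{lem:tangential}
Let $W$ be a potential.
\begin{enumerate}
\item \label{t1} If $\phi$ is tangential and $W'=\phi W$, then $\phi$ induces an
isomorphism $\fm_W\to\fm_{W'}$ which takes each pair $(x_i,\partial_iW)$ to a conjugate
of $(x_i,\partial_iW')$.
\item \label{t2} Modulo any closed subspace preserved by the tangential automorphisms,
the equivalence class of $W$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{t1} Let $\phi(x_i)=g_ix_ig_i^{-1}$. For every derivation $\delta$,
\[
\delta W'=\sum\nolimits_i\big|\delta(x_i)\,g_i^{-1}\phi(\partial_iW)g_i\big|
+\sum\nolimits_i\big|\delta(g_i)g_i^{-1}\,\phi(r_i)\big| .
\]
So $\partial_iW'-g_i^{-1}\phi(\partial_iW)g_i$ lies in the associative ideal generated by
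the $\phi(r_j)$. Being a Lie element, it lies in the Lie ideal they generate. That ideal
thus contains the relations of $W'$, and the opposite inclusion follows by symmetry.

\eqref{t2} Let $W'$ be in the closure. The automorphisms taking $W$ to $W'$ modulo the
given subspace and terms of degree $\ge d$ form a coset of a prounipotent subgroup.
These cosets are nested. Their images in each finite-dimensional quotient of the group
stabilize, so they have a common point.
\end{proof}

\subsection{Graph links}

\begin{lemma}
\label{lem:graph}
The Malcev Lie algebra of a graph link is the completion of a quadratic Lie algebra, in
such a way that each peripheral subalgebra is conjugate to a subspace of degree $1$. The
same holds for $\Sigma\times S^1$, where $\Sigma$ is a compact planar surface with
boundary.
\end{lemma}

\begin{proof}
The degree $d$ part of a free Lie algebra on $u_1,\dots,u_r$ is spanned by brackets
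$[u_i,a]$, for $d\ge2$. By induction on the degree, there is a tangential automorphism
taking $\sum u_i$ to $\log(e^{u_1}\cdots e^{u_r})$. Hence the Malcev Lie algebra of
$\Sigma\times S^1$ is $\bL(u_1,\dots,u_r)\times\kk f$, with peripheral subalgebras
conjugate to $\langle u_i,f\rangle$ and $\langle\sum u_i,f\rangle$.

The Seifert pieces of a non-split graph link have planar base, and are glued according
to a tree \cite{EN}. After cutting out neighborhoods of the exceptional fibers, all
pieces have the form $\Sigma\times S^1$. The Malcev Lie algebra is the corresponding
iterated amalgam. Conjugating an edge map does not change an amalgam, apart from
conjugating one of its factors. So we may take all edge maps to have values in degree
$1$, and the relations are then linear or quadratic. Split unions give free products.
\end{proof}

\section{Shift operators and the boundary tori}
\label{sect:shift}

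In this section and the next, we assume that $\fm$ has constant products.

\subsection{Restriction to the boundary}

Fix a rational class $\pi\in\cC$. A \emph{shift operator} on a module $V$ is a linear map
$\Theta\colon V\to V$ such that
\[
\Theta(av)=a\,\Theta(v)+\pi(a)v\qquad(a\in\fm,\ v\in V).
\]
Then $e^{s\Theta}\colon V\to V_s$ is a module map. The next proposition removes both the
parameter $s$ and the unknown classes $\theta,\theta'$ from \eqref{eq:const}.

\begin{prop}
\label{prop:key}
Let $V,V'$ be modules with shift operators $\Theta,\Theta'$, and let $c\colon\fm\to V$ and
$c'\colon\fm\to V'$ be cocycles. Let $D$ be a set of indices outside the support of
$\pi$. Assume the following.
\begin{enumerate}
\item \label{k1} If $i\notin D$, then $\int_i\theta\cup\theta'=0$ for all
finite-dimensional quotients $M,M'$ of $V,V'$ and all $\theta\in H^1(M_s)_\K$,
$\theta'\in H^1(M'_{-s})_\K$.
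\item \label{k2} If $k\in D$, then $c(\fa_k)$ and $c'(\fa_k)$ lie in finite-dimensional
direct summands $V_k$ and $V'_k$ of the $\fa_k$-modules $V$ and $V'$.
\end{enumerate}
Then there are cocycles $\alpha_k\colon\fa_k\to V_k$ and $\alpha'_k\colon\fa_k\to V'_k$,
for $k\in D$, such that
\begin{align}
\int_k\big(\alpha_k\cup c'+c\cup\alpha'_k\big)&=0
&&\text{in }(V_k\otimes V'_k)_{\fa_k},\label{eq:skew}\\
\sum_{k\in D}\int_k\Theta c\cup c'&=\sum_{k\in D}\int_k\alpha_k\cup c'
&&\text{in }(V\otimes V')_{\fm}.\label{eq:key}
\end{align}
\end{prop}

Condition \eqref{k1} is automatic for $i$ in the support of $\pi$, since then
$M_s\otimes\K$ has no $\fa_i$-cohomology.

\begin{proof}
Put $c_s=e^{s\Theta}c$ and $c'_s=e^{-s\Theta'}c'$, and denote $d/ds$ by a dot. Let $V_\K$
be the inverse limit of the spaces $M\otimes\K$, over the finite-dimensional quotients
$M$ of $V$, and likewise for other modules.

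For given quotients $M,M'$, the pairs of cocycles $(\theta,\theta')$ which solve
\eqref{eq:const} for the images of $c_s,c'_s$ form a non-empty, finite-dimensional affine
space over $\K$. An inverse sequence of such spaces has non-empty limit. So we may take
$\theta,\theta'$ with values in $V_\K,V'_\K$. For $k\in D$, the restrictions of
$\alpha=\dot c_s-\theta$ and $\alpha'=\dot c'_s-\theta'$ to $\fa_k$ are cocycles, and
\begin{equation}
\label{eq:alpha}
\int_k\big(\alpha\cup c'_s+c_s\cup\alpha'\big)=0 .
\end{equation}

Let $\pr\colon V\to V_k$ be an $\fa_k$-linear projection. The endomorphism
$\pr\circ e^{s\Theta}$ of $V_k[[s]]$ is the identity modulo $s$. Composing its inverse
with $\pr$, we get an $\fa_k$-linear map $\Pi\colon V_\K\to V_k\otimes\K$ such that
$\Pi c_s=c$ on $\fa_k$. Define $\Pi'$ in the same way, and put $\alpha_k=\Pi\alpha$ and
$\alpha'_k=\Pi'\alpha'$. Applying $\Pi\otimes\Pi'$ to \eqref{eq:alpha} gives
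\eqref{eq:skew}, with coefficients in $\K$.

The operator $\Xi=\Theta\otimes1-1\otimes\Theta'$ commutes with $\fm$. Applying
$1\otimes e^{-s\Theta'}\Pi'$ to \eqref{eq:alpha} gives
\[
\int_k\alpha\cup c'_s=-e^{s\Xi}\int_kc\cup\alpha'_k=e^{s\Xi}\int_k\alpha_k\cup c' .
\]
Now pass to $Q=(V\otimes V')_\fm$ and sum over $D$. By \eqref{eq:stokes} and condition
\eqref{k1}, we have $\sum_D\int_k\theta\cup c'_s=0$. Hence the left sides add up to
$e^{s\Xi}\sum_D\int_k\Theta c\cup c'$.

The map $e^{s\Xi}\colon Q\otimes_\kk\K\to Q_\K$, defined on the algebraic tensor product,
is injective, as one sees from the lowest power of $s$. So \eqref{eq:key} holds with
coefficients in $\K$. Replacing $\alpha_k$ and $\alpha'_k$ by their coefficients of $s^0$
finishes the proof.
\end{proof}

\subsection{Classes with small support}

As a first application, we restrict the linking numbers. The Lagrangian $\cC$ is an
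analogue in characteristic $0$ of an isotropic system in the sense of Bouchet \cite{Bo}.

\begin{prop}
\label{prop:small}
There is a non-zero rational class in $\cC$ whose support has at most two elements.
\end{prop}

\begin{proof}
We may assume $n\ge2$. Let $\cC_S$ be the space of classes with support in $S$; it is
defined over $\Q$. Choose $S$ minimal such that $|S|\ge2$ and $\dim\cC_S\ge|S|-1$, and
put $\cP=\cC_S$. Suppose $|S|\ge3$. By minimality, $\dim\cP=|S|-1$ and a generic element
of $\cP$ has support $S$.

Let $\FF$ be the field of rational functions on $\cP$, and let $\varpi\in\cP\otimes\FF$
be the tautological element. For $\lambda\in\FF^S$, write $\lambda\varpi$ for the vector
with components $\lambda_i\varpi_i$. Put
\[
\cK=\Big\{\lambda\in\FF^S\ \Big|\ \sum\nolimits_{i\in S}\lambda_i\det\nolimits_i(\varpi,v)=0
\text{ for all }v\in\cP\Big\}.
\]
This space contains $1=(1,\dots,1)$. It has dimension at least $2$, since the equation
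for $v=\varpi$ is trivial. We claim that $\cK$ contains an idempotent other than $0$
and $1$.

Suppose first that $\lambda\varpi\in\cP\otimes\FF$ for some $\lambda\notin\FF\cdot1$.
For $v\in\cP$, the directional derivative $\partial_v(\lambda\varpi)$ again lies in
$\cP\otimes\FF$. So, for all $\lambda'\in\cK$,
\begin{equation}
\label{eq:ll}
0=\sum_{i\in S}\det\nolimits_i\big(\partial_v(\lambda\varpi),\lambda'\varpi\big)
=\sum_{i\in S}\lambda_i\lambda'_i\det\nolimits_i(v,\varpi).
\end{equation}
Thus $\lambda\cK\subset\cK$, and $\cK$ contains the algebra $\FF[\lambda]$. The claim
follows in this case.

Suppose now that there is no such $\lambda$. Let $R$ be the ring of formal functions on
$\cP$ at $0$. An element $a\in\fm$ defines a linear function $\hat a=\varpi(a)$. Let $V$
and $V'$ be copies of $R$, on which $a$ acts by $\hat a$ and $-\hat a$, respectively. By
Lemma \ref{lem:potential}, a cocycle $c\colon\fm\to V$ is a vector
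$(c(x_j))\in R^n=\cC\otimes R$ satisfying the equations
\[
\hat x_i\,c(l_i)-\hat l_i\,c(x_i)=0 .
\]
These are trivial for $i\notin S$, and their sum is trivial. Their terms of lowest order
are $\det_i(\varpi,c)$, for $i\in S$. Since $\cC$ is Lagrangian, our assumption says that
any $|S|-1$ of these forms are linearly independent over $\FF$. By Cramer's rule, the
leading terms of cocycles span the $\FF$-space
\[
\{c^0\in\cC\otimes\FF\mid c^0=\lambda\varpi\text{ on $S$, for some }\lambda\in\FF^S\}.
\]
The same holds for $V'$. The projection of $\cC$ to the coordinates in $S$ is the
orthogonal of $\cP$, so the $\lambda$ occurring here are exactly the elements of $\cK$.

Take cocycles $c,c'$ with leading terms $c^0,c'^{\,0}$ of degrees $m,m'$. Let $v\in\cP$
be rational, with support $S$. We apply Proposition \ref{prop:key} with $\pi=v$,
$\Theta=\partial_v$, $\Theta'=-\partial_v$, and $D$ the complement of $S$. For $k\in D$
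the action of $\fa_k$ is trivial, so we can take $V_k=c(\fa_k)$ and $V'_k=c'(\fa_k)$.
Under multiplication $(V\otimes V')_\fm\to R$, the right side of \eqref{eq:key} has order
at least $m+m'$. In degree $m+m'-1$ we obtain
$\sum_D\det_k(\partial_vc^0,c'^{\,0})=0$.

As $\cC$ is isotropic, the same sum over $S$ vanishes. This is \eqref{eq:ll}. By
bilinearity and density, it holds for all $\lambda,\lambda'\in\cK$ and $v\in\cP$. So $\cK$
is a subalgebra of $\FF^S$ of dimension at least $2$, and the claim follows again.

The idempotent gives a partition $S=S_1\sqcup S_2$ into non-empty sets, such that the
projection of $\cP$ to either part is isotropic. Say $|S_1|\ge2$. The projection to $S_2$
has dimension at most $|S_2|$, so $\dim\cC_{S_1}\ge|S_1|-1$. This contradicts the
minimality of $S$. Hence $|S|=2$.
\end{proof}

\section{Removing a component}
\label{sect:remove}

We now promote Proposition \ref{prop:small}, which concerns only the quadratic part of
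the potential, to a statement about the whole potential. Assume $n\ge2$.

\subsection{Frames}

There are two cases.

\emph{Case I: some class has a one-element support.} Let $\pi$ be such a rational class,
with support $\{1\}$ after renumbering. Choose bases as in Lemma \ref{lem:potential}, with
$\pi(x_1)=1$ and $\pi(l_1)=0$. Put $t=x_1$ and $f=0$, and let $y$ range over
$x_2,\dots,x_n$.

\emph{Case II: no class has a one-element support.} By duality, each $\fa_i$ then injects
into $H_1(X;\kk)$. Let $\pi$ be a rational class with a two-element support, say
$\{1,2\}$. Choose bases as in Lemma \ref{lem:potential}, with $\pi(x_1)=1$, $\pi(x_2)=-1$,
and $\pi(l_1)=\pi(l_2)=0$. Put $t=x_1$, $z=x_1+x_2$, and $f=l_1$, and let $y$ range over
$z,x_3,\dots,x_n$.

A \emph{frame} is such a choice of $\pi$ and of bases, together with a potential $W$ as
in Lemma \ref{lem:potential}. We regard $W$ as a series in $t$ and the variables $y$, and
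put
\[
W_0=W|_{t=0},\qquad w=\partial_tW .
\]
Thus $w=l_1$ in Case I, while $w=l_1-l_2$ and $\partial_zW=l_2$ in Case II. Since $\cC$ is
isotropic, every class in $\cC$ vanishes on $w$, that is, $w\in[\bL,\bL]$. The letter $k$
will always denote an index outside the support of $\pi$. The relations $r_1$ and $r_k$
suffice to present $\fm$.

\begin{theorem}
\label{thm:remove}
There is a frame for which $W$ is equivalent to $W_0$.
\end{theorem}

Let $F^p$ be the filtration by total degree in the variables $y$, on $\bL$, on $\fm$, and
on cyclic words. If $\fn\subset\fm$ is the kernel of $\pi$, then $F^p\fm=\Gamma_p\fn$.
Tangential automorphisms preserve $F$. Define the \emph{order} of a frame to be the
supremum of those $p$ for which $W$ is equivalent, modulo $F^p$, to a potential not
involving $t$. The order is at least $2$, because $w\in[\bL,\bL]$ forces the coefficients
of $|t^j|$ and $|t^jy|$ to vanish for $j\ge1$.

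\begin{lemma}
\label{lem:infinite}
If the order is infinite, then $W$ is equivalent to $W_0$.
\end{lemma}

\begin{proof}
Suppose $\phi W$ does not involve $t$ modulo $F^p$. Setting $t=0$, we find that
$\phi W\equiv\bar\phi W_0$, where the automorphism $\bar\phi$ conjugates each $y$. Extend
$\bar\phi$ to $\bL$ by fixing $t$ in Case I, and by conjugating $t$ in the same way as $z$
in Case II. This extension is tangential. So $W$ is equivalent to $W_0$ modulo every
$F^p$, and Lemma \ref{lem:tangential}\eqref{t2} applies.
\end{proof}

Choose a frame of least order $p$, and suppose that $p<\infty$. By Lemma
\ref{lem:tangential}\eqref{t1}, we are free to replace $W$ by an equivalent potential. Put
$\fb=\langle t,f\rangle$; this is an abelian subalgebra of $\fm$. The heart of the matter
is the following statement.

\begin{prop}
\label{prop:step}
If $W\equiv W_0$ modulo $F^p$, then $w\in[\fb,\fm]+F^{p+1}\fm$.
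\end{prop}

We prove this in \S\S\ref{subsec:univ}--\ref{subsec:end}, where its hypothesis is in
force. Denoting the substitution $t=0$ by a superscript $0$, we then have in $\bL$
\begin{equation}
\label{eq:cong}
w\in F^p,\qquad f\equiv f^0\ \text{ and }\ l_k\equiv l_k^0\pmod{F^{p-1}},\qquad
r_k\equiv r_k^0\pmod{F^p}.
\end{equation}

\subsection{A universal module}
\label{subsec:univ}

Let $A=U(\fm)$, let $I$ be its augmentation ideal, and let $J$ be the ideal generated by
$\fn$. Thus $I=J+At$. We will use the Poincar\'e--Birkhoff--Witt theorem in filtered
form: in a basis of $\fn$ adapted to $F$, followed by $t$ in weight $0$, the ordered
monomials of weight at least $j$ span $J^j$. Set
\[
V=I/(A\fb+J^p),
\]
and let $c\colon\fm\to V$ be the tautological cocycle. Note that $J^{p-1}V=0$.

Suppose $M$ is a finite-dimensional module with $J^{p-1}M=0$. Since $M_{\pm s}\otimes\K$
has no $\fb$-cohomology, every class in $H^1(M_{\pm s})_\K$ is represented by a cocycle
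vanishing on $\fb$. Such a cocycle, viewed as a map on $I$, also kills $J^p$. Therefore,
\begin{equation}
\label{eq:univ}
H^1(M_{\pm s})_\K\ \text{ is spanned by the classes $\varphi c$, for module maps }
\varphi\colon V\to M_{\pm s}.
\end{equation}

\begin{lemma}
\label{lem:shift}
The module $V$ has a shift operator $\Theta$.
\end{lemma}

\begin{proof}
Let $\widetilde V$ be the free $A/J^{p-1}$-module on symbols $dy$, and let
$d\colon\bL\to\widetilde V$ be the cocycle with $y\mapsto dy$ and $t\mapsto0$. The
coefficients of $d(F^j)$ lie in $J^{j-1}$. By Fox calculus, $V$ is the quotient of
$\widetilde V$ by $df$ and the $dr_k$. Indeed, the remaining relation $dr_1=t\,dl_1$ is
zero in Case I, and is a multiple of $df$ in Case II.

Let $\Theta_0$ be the derivation of $A$ which extends $\pi$. It preserves $J$, and acts on
coefficients as a shift operator of $\widetilde V$. It kills $da$ whenever $a$ does not
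involve $t$. By \eqref{eq:cong}, it kills the $dr_k$. This settles Case I.

In Case II, we have $\Theta_0(df)\in J^{p-2}\widetilde V$. Since $f$ is non-zero in
homology, some $dy_0$ has an invertible coefficient $u$ in $df$. Add to $\Theta_0$ the
module map which sends $dy_0$ to $-u^{-1}\Theta_0(df)$ and the other generators to $0$.
The sum is a shift operator killing $df$. It still kills $dr_k=x_k\,dl_k-l_k\,dx_k$, whose
coefficients lie in $J$.
\end{proof}

\subsection{Peripheral summands}

Let $I_k$ be the augmentation ideal of $U(\fa_k)$, and let $V_k$ be its image in $V$. We
divide the indices $k$ into three types.
\begin{enumerate}
\item[(a)] We are in Case I, or $p=2$.
\item[(b)] We are in Case II, $p\ge3$, and no element of $\fa_k$ is homologous to $f$.
\item[(c)] We are in Case II, $p\ge3$, and some $l\in\fa_k$ is homologous to $f$.
\end{enumerate}

Choose a subspace $\fn'$ with $[\fm,\fm]\subset\fn'\subset\fn$ and $\fm=\fn'\oplus\fb$. Then
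$A/A\fb=U(\fn')$, where $\fn'$ acts by left multiplication and $\fb$ acts by commutators.
For $k$ of type (c), we let $x$ span $\fa_k\cap\fn'$ and put $h=l-f$.

We also need the \emph{canonical projection} of an enveloping algebra onto its Lie
algebra \cite[Ch.~3]{Re}. It kills the powers $a^j$ of Lie elements for $j\ne1$, commutes
with derivations, and takes a product $a_1\cdots a_j$ of Lie elements to a multilinear
Lie polynomial in the factors.

\begin{lemma}
\label{lem:summand}
If $k$ has type \textup{(a)} or \textup{(b)}, then $V_k$ is a direct summand of the
$\fa_k$-module $V$. In type \textup{(b)}, $V_k=I_k/I_k^p$. If $k$ has type \textup{(c)},
then, after conjugating $\fa_k$, we have $h\in F^{p-1}$ and one of the following holds.
\begin{enumerate}
\item[\textup{(c0)}] $h\in F^p$.
\item[\textup{(c1)}] $V_k=I_k/(x^p,xl,l^2)$, and this is a direct summand of $V$.
\end{enumerate}
\end{lemma}

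\begin{proof}
If $p=2$, then $\fa_k$ acts trivially on $V$. In Case I and in type (b), choose an ordered
basis of $\fn$, adapted to $F$, which begins with a basis of the image of $\fa_k$ and, in
type (b), ends with $f$. The ordered monomials decompose $V$ into a product of
$\fa_k$-modules, one of which is $V_k$. In type (b), both basis elements of $\fa_k$ have
weight $1$, so $V_k=I_k/I_k^p$.

Let $k$ have type (c). By duality, there is a rational class with support $\{1,k\}$ which
vanishes on $f$ and $l$. A frame for this class has order at least $p$, by our choice of
$p$. It follows that $l$ is conjugate to $f$ modulo $\Gamma_p\fm$. By \eqref{eq:cong}, the
substitution $t=0$ defines an endomorphism of $\fm/F^p$. It kills $\Gamma_p\fm$, and it
fixes $f$ and $l$ modulo $F^{p-1}$. So $l$ is conjugate to $f$ modulo $F^{p-1}$, and we may
assume that $h\in F^{p-1}$.

If $h\equiv[f,b]$ modulo $F^p$ for some $b\in\fn$, then $e^{\ad b}l\equiv f$ modulo $F^p$,
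and we arrive at (c0). Suppose there is no such $b$. Choose $\chi\in\cC$ with $\chi(x)=1$
and $\chi(\fb)=0$. It induces an $\fa_k$-linear map $V\to x\kk[x]/(x^p)$, where $l$ acts on
the target by zero.

Put $\fn''=\fn'\cap\ker\chi$, so that $U(\fn')=xU(\fn')\oplus U(\fn'')$. Take the zero map
on the first summand and the canonical projection on the second. This induces a map
\[
V\longrightarrow\fn/([f,\fn]+F^p)
\]
which kills $xV$. It kills $lV=fV$ as well, because $[f,x]=[x,h]\in F^p$. It takes $c(l)$
to the non-zero class of $h$.

Composing with a suitable functional, and combining the two maps, we get an
$\fa_k$-linear map $V\to x\kk[x]/(x^p)\oplus\kk$. The space $V_k$ is spanned by
$x,\dots,x^{p-1}$ and $h$, so this map restricts to an isomorphism on $V_k$. This is (c1).
\end{proof}

Until the end of the proof of Proposition \ref{prop:step}, we use the conjugates of the
$\fa_k$ provided by this lemma. Let $D$ be the set of indices $k$ which are not of type
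(c0). In type (c0) we have $c(l)=0$, so by \eqref{eq:univ} all the twisted cup products in
question vanish on $\fa_k$. Thus Proposition \ref{prop:key} applies, with $V'=V$ and
$c'=c$. We obtain cocycles $\alpha_k,\alpha'_k$ satisfying \eqref{eq:skew} and
\eqref{eq:key}.

\subsection{Discarding nilpotent parts}

The next step uses the fact that the peripheral subalgebras come from subgroups.

\begin{lemma}
\label{lem:ss}
In \eqref{eq:key}, the cocycles $\alpha_k\colon\fa_k\to V_k$ can be chosen so that
$\alpha_k$ is a scalar multiple of $c$ for every $k$ of type \textup{(b)}.
\end{lemma}

\begin{proof}
We may assume that we are in Case II with $p\ge3$. Each $V_k$ with $k\in D$ has the form
$I_k/N_kI_k$, where $N_k$ is the ideal $I_k^{p-1}$ or $(x^{p-1},l)$. So every module map
$I_k\to V_k$ factors through $V_k$. Write $\alpha_k=P_kc$ and $\alpha'_k=P'_kc$, with
$P_k,P'_k$ endomorphisms of the module $V_k$. Let $P=P^{\rm ss}+P^{\rm nil}$ be the Jordan
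decomposition of $P=(P_k)$.

In type (b), the identity $x_kP_k(l_k)=l_kP_k(x_k)$, read in degree $2$, shows that $P_k$
acts on $I_k/I_k^2$ by a scalar. Hence $P_k^{\rm ss}$ is a scalar. It is therefore enough
to prove that
\begin{equation}
\label{eq:nil}
\sum\nolimits_{k\in D}\int_kP_k^{\rm nil}c\cup c=0\quad\text{in }(V\otimes V)_\fm .
\end{equation}

Let $M$ be a finite-dimensional quotient of $V$. Both $M$ and its dual $M^*$ are killed by
$J^{p-1}$. Put $E=\bigoplus_D\Hom_{\fa_k}(V_k,M)$, and define $E'$ in the same way, using
$M^*$. There is a pairing
\[
B\colon E\times E'\to\kk,\qquad B(\xi,\xi')=\sum\nolimits_{k\in D}\int_k\xi_kc\cup\xi'_kc .
\]
By \eqref{eq:skew}, $B(\xi P,\xi')=-B(\xi,\xi'P')$. So $P$ acts on the quotient $\bar E$ of
$E$ by the left radical of $B$.

Let $\Lambda\subset\bar E\otimes\K$ be spanned by the restrictions of the module maps
$\varphi\colon V\to M_s$. Twisted cup products vanish on the tori not in $D$. By duality
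and \eqref{eq:univ}, it follows that $\Lambda$ is precisely the annihilator of the module
maps $\varphi'\colon V\to M^*_{-s}$. In other words, $\Lambda$ is the annihilator of the
image of $H^1(X;M^*_{-s}\otimes\K)$ in $\bigoplus_DH^1(T_k;M^*)\otimes\K$. Consequently,
$\Lambda$ is defined over the field $\mathbb{E}$ generated over $\bar\kk$ by the series
$e^{\tau s}$, for $\tau\in\bar\kk$.

If $\varphi$ is a module map, then so is $\dot\varphi-\varphi\Theta$. Applying
$\varphi\otimes\varphi'$ to \eqref{eq:key} gives
$B(\varphi\Theta,\varphi')=B(\varphi P,\varphi')$ for all $\varphi'$. Hence
$\dot\varphi-\varphi P\in\Lambda$. This says that $\Lambda e^{-sP}$ is stable under $d/ds$.
Its reduced echelon basis is then constant, and so $\Lambda$ is spanned by
$\Lambda_0e^{sP}$, for some subspace $\Lambda_0\subset\bar E$.

The span of $\Lambda_0e^{sP^{\rm nil}}$ is defined over $\kk(s)$. It equals
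$\Lambda e^{-sP^{\rm ss}}$, so it is also defined over $\mathbb{E}$. Since $s$ is
transcendental over $\mathbb{E}$, this span is defined over $\kk$. It follows that
$P^{\rm nil}$ preserves $\Lambda_0$, and hence $\Lambda$. Thus
$B(\varphi P^{\rm nil},\varphi')=0$ for all $\varphi,\varphi'$.

Every functional on $(V\otimes V)_\fm$ comes from a finite-dimensional quotient
$q\colon V\to M$ and a module map $q'\colon V\to M^*$. Taking $\varphi=qe^{s\Theta}$ and
$\varphi'=q'e^{-s\Theta}$, and setting $s=0$, we obtain \eqref{eq:nil}.
\end{proof}

\subsection{Recovering the longitudes}
\label{subsec:end}

Set
\[
\bar A=A/(\fb A+A\fb+J^{p+1}).
\]
Represent elements of $V$ by elements of $J$, and let $u\mapsto\bar u$ be the antipode. The
formula $\langle u,v\rangle=\bar uv$ defines a map $(V\otimes V)_\fm\to\bar A$. For
$a,b\in\fm$, we have $\langle c(a),c(b)\rangle=-ab$.

\begin{lemma}
\label{lem:stokes}
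The image in $\bar A$ of the left side of \eqref{eq:key} is $w$.
\end{lemma}

\begin{proof}
Consider the following $2$-cochains of $\fm$, with values in the trivial module $\bar A$:
\[
\beta(a,b)=\langle\Theta c(a),c(b)\rangle-\langle\Theta c(b),c(a)\rangle,\qquad
\beta'(a,b)=\pi(a)b-\pi(b)a .
\]
We have $\Theta c([a,b])=a\,\Theta c(b)-b\,\Theta c(a)+\pi(a)c(b)-\pi(b)c(a)$. Summing over
the cyclic permutations of $a_1,a_2,a_3$, and using the invariance of the pairing, we find
\[
\sum\beta([a_1,a_2],a_3)=-\sum\pi(a_1)[a_2,a_3]=\sum\beta'([a_1,a_2],a_3).
\]
So $\beta-\beta'$ is a cocycle. By \eqref{eq:stokes},
$\sum_i\beta(x_i,l_i)=\sum_i\beta'(x_i,l_i)=w$.

For $i\notin D$, the cocycle $c$ vanishes on a non-zero element of $\fa_i$: on $l_i$ if $i$
is in the support of $\pi$, and on $l$ in type (c0). So these indices contribute nothing
to the first sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
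Compose $A\to A/A\fb=U(\fn')$ with the canonical projection onto $\fn'$. The composite
takes $\fb A$ into $[\fb,\fm]$ and $J^{p+1}$ into $F^{p+1}\fm$. So it induces a map
\[
\epsilon\colon\bar A\longrightarrow\fm/([\fb,\fm]+F^{p+1}\fm).
\]
Since $w\in\fn'$, the element $\epsilon(w)$ is the class of $w$. By Lemma \ref{lem:stokes},
it is enough to show that $\epsilon$ kills the image of each term on the right side of
\eqref{eq:key}.

Choose the $\alpha_k$ as in Lemma \ref{lem:ss}. In type (b), the image of the term is a
multiple of $[x_k,l_k]=0$. In the other types it lies in the image of $I_k^2$, and we check
that $\epsilon(I_k^2)=0$.

Write $a\in\fa_k$ as $a'+\tau f$, with $a'\in\fn'$. Then
$a^2\equiv a'^{\,2}+\tau[f,a']$ modulo $A\fb$, so $\epsilon(a^2)=0$. It remains to consider
$I_k^3$. In Case I, this ideal is spanned by higher powers of elements of $\fn'=\fn$. If
$p=2$, its image lies in $J^{p+1}$. In type (c), it is spanned by powers of $x\in\fn'$ and by
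elements $ul$ with $u\in I_k^2$; and $ul\equiv uh\in J^{p+1}$ modulo $A\fb$. In each case,
$\epsilon(I_k^3)=0$.
\end{proof}

\subsection{Normalizing the potential}

\begin{proof}[Proof of Theorem \ref{thm:remove}]
Suppose the least order $p$ is finite, and arrange that $W\equiv W_0$ modulo $F^p$. Modulo
$F^{p+1}$, write $W-W_0=U_j+U_{j+1}+\cdots$, where $j\ge1$ and $U_i$ has degree $i$ in $t$
and degree $p$ in the variables $y$. Euler's formula gives $|tw|\equiv\sum_iiU_i$.

By Proposition \ref{prop:step}, we can write $w\equiv[t,b]+[f,b']+\rho$ in $\bL/F^{p+1}$,
with $\rho$ in the Lie ideal generated by the $r_i$. We have $|t[t,b]|=0$ and
$|t[f,b']|=|b'[t,f]|$, where $[t,f]$ is $0$ or $r_1$. Moving brackets across the cyclic word
$|t\rho|$ in the same way, we get
\[
|tw|\equiv\sum\nolimits_i|b_ir_i|=\delta W\pmod{F^{p+1}},
\]
for some $b_i\in\bL$, where $\delta$ is the derivation $x_i\mapsto[b_i,x_i]$.

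This derivation preserves $F$ and raises the total degree. Hence the tangential
automorphism $e^{-\delta/j}$ takes $W$ to a potential which, modulo $F^{p+1}$, differs from
$W_0$ by terms in $F^p$ of degree greater than $j$ in $t$. Proposition \ref{prop:step}
applies to this new potential as well, so we can repeat the step indefinitely.

By Lemma \ref{lem:tangential}\eqref{t2}, $W$ is equivalent to $W_0$ modulo $F^{p+1}$. This
contradicts the definition of $p$. So the order is infinite, and Lemma \ref{lem:infinite}
applies.
\end{proof}

\section{The classification of formal links}
\label{sect:proofs}

\subsection{Proof of the main theorem}

\begin{prop}
\label{prop:induct}
If $\fm$ has constant products, then it is isomorphic to the Malcev Lie algebra over $\kk$
of a graph link in $S^3$. The isomorphism matches the maps $\fa_i\to\fm$ with those of the
graph link, up to conjugation and rational changes of basis.
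\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$, take the unknot. For $n\ge2$, take a frame as in Theorem
\ref{thm:remove}. Let $X'$ be the Dehn filling of $X$ along the slope $x_1$. Since the $x_i$
form a basis of $H_1(X;\Q)$, this is again the exterior of a link in a rational homology
sphere. Its Malcev Lie algebra $\fm'=\fm/(t)$ has potential $W_0$. By Lemma
\ref{lem:tangential}\eqref{t1}, we may assume that $W=W_0$. Then $f\in\fm'$, and
\[
\fm=\langle\,\fm',\,t\mid[t,f]=0\,\rangle .
\]
In particular, $\fm'$ is a retract of $\fm$, so it has constant products by Lemma
\ref{lem:retract}. By induction, it corresponds to a graph link $K'$.

In Case I we have $f=l_1=0$, and we add a split unknot to $K'$.

In Case II, the subalgebra $\langle z,f\rangle$ of $\fm'$ belongs to a component of $K'$,
and $f$ defines a slope on the corresponding torus. Add a new component: the curve of this
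slope on the boundary of a tubular neighborhood. The exterior changes by gluing on
$\Sigma\times S^1$, where $\Sigma$ is a pair of pants and the fiber has slope $f$. So the
result is a graph link. By the proof of Lemma \ref{lem:graph}, its Malcev Lie algebra has
the presentation displayed above, with new peripheral subalgebras $\langle t,f\rangle$ and
$\langle z-t,f\rangle$. These are $\fa_1$ and $\fa_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $X$ has the homotopy type of a $2$-complex, so it is formal if and only if $G$ is
$1$-formal \cite[Prop.~3.4]{Ma}. Lemma \ref{lem:graph} therefore gives
\eqref{m4}$\Rightarrow$\eqref{m3}, and \eqref{m3}$\Rightarrow$\eqref{m2} is clear. If $G$ is
filtered-formal, then its associated graded Lie algebra is finitely presented, because
$H_2(\fm)$ is finite-dimensional. This gives \eqref{m2}$\Rightarrow$\eqref{m1}.

Assume \eqref{m1} holds over $\kk$. By Propositions \ref{prop:const} and \ref{prop:induct}
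and Lemma \ref{lem:graph}, the group $G$ is $1$-formal over $\kk$. It is then $1$-formal over
$\Q$, by descent \cite{SW}. Applying the same two propositions over $\Q$ gives \eqref{m4},
together with the assertion about peripheral subalgebras.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:split}]
The cup product on $H^1(X;\Q)$ is zero. By Theorem \ref{thm:main}, the group has a finite
model if and only if $\fm$ is free. Take $x_i$ and $l_i$ to be the meridians and the
preferred longitudes. The centralizer of $x_i$ in $\bL$ is spanned by $x_i$, so $\fm$ is free
if and only if every $l_i$ is zero. This is the vanishing of all Milnor invariants. The
Borromean rings have $\bar\mu(123)=\pm1$, and the Whitehead link has $\bar\mu(1122)=\pm1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
By Theorem \ref{thm:main} and Lemma \ref{lem:graph}, $\fm$ is the completion of a quadratic
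Lie algebra in which each meridian is conjugate to an element of degree $1$. The quotient by
any set of meridians is again quadratic. So all sublinks have formal complement.

Let $\ell_{ij}$ be the linking numbers. Proposition \ref{prop:small}, applied to any sublink
with at least two components, gives indices $i\ne j$ and $(a,b)\ne(0,0)$ such that
$a\ell_{ik}+b\ell_{jk}=0$ for all other components $k$ of that sublink. Hence every induced
subgraph of the linking graph has a vertex of degree at most $1$, or two vertices with the
same neighbors among the remaining ones. This characterizes the graphs whose components are
distance-hereditary \cite{BM}.
\end{proof}

We close with a direct verification in the smallest case.

\begin{example}
\label{ex:wh}
The Malcev Lie algebra of the Whitehead link has generators $t,x$ and one relation $[x,l]$.
The part of $l$ which is linear in $x$ is $\pm(e^{\ad t}-2+e^{-\ad t})x$; this is the
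$\eta$-function of Kojima and Yamasaki \cite{KY}. Encode $(\ad t)^ax\cdot(\ad t)^bx$ by the
monomial $u^av^b$. Up to a constant, the part of the relation which is quadratic in $x$
becomes $\cosh u-\cosh v$, with leading term proportional to $u^2-v^2$.

An automorphism of $\bL$ inducing the identity on homology multiplies this series by a unit
$g(u)g(v)$. A change of generator of the ideal multiplies it by a unit $h(u+v)$. If the group
were filtered-formal, the series
\[
\frac{\sinh\big((u-v)/2\big)}{(u-v)/2}
\]
would therefore have the form $g(u)g(v)h(u+v)$. Its logarithm would then be killed by
$\partial_u\partial_v(\partial_u-\partial_v)$. This fails, because of the non-zero term in
$(u-v)^4$.
\end{example}

\end{document}
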